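\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\pa{\partial}
\def\dist{\operatorname{dist}}
\newcommand{\sub}[2]{\vskip 4mm\noindent #1 {\it #2.}}

\begin{document}

\noindent{\bf\Large Inverse problems at fixed energy for the Newton}

\noindent{\bf\Large equation with several Coulomb centres}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We study the Newton equation in $\R^3$ for a static electromagnetic field made of finitely many attracting Coulomb centres, no three on a line, and an arbitrary smooth background. Such fields can have chaotic bounded orbits at all large energies. We prove that the boundary data, or the scattering data, at one sufficiently large energy determine the centres, their charges, and the whole electric and magnetic field. For point singularities of any other kind, the field is determined outside arbitrarily small neighbourhoods of the singular points.

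\section{Introduction}

\noindent 1.1 {\it Newton equation with singularities.}
Let $D\subset\R^3$ be an open ball centred at $0$, and let $A\subset D$ be finite. Consider
\begin{equation}\label{newton}
\ddot x=-\nabla V(x)+\dot x\times B(x),\qquad E=\tfrac12|\dot x|^2+V(x),
\end{equation}
where $V$ and $B$ are smooth on $\bar D\setminus A$ and $\operatorname{div}B=0$. The energy $E$ is constant along solutions.

A family of such fields is {\it bounded} if $\#A$ is bounded above, $\dist(A,\pa D)$ is bounded below, and for each $\delta>0$ and each $m$ the $C^m$ norms of $V,B$ on $\{\dist(x,A)\ge\delta\}$ are bounded.

A field is {\it Coulombic} if $A=\{a_1,\dots,a_N\}$ has no three points on a line and
\begin{equation}\label{coul}
V(x)=W(x)-\sum_{j=1}^N\frac{Z_j(x)}{|x-a_j|},\qquad W,Z_j,B\in C^\infty(\bar D),\quad z_j:=Z_j(a_j)>0 .
\end{equation}
This covers the $N$-centre problem and screened potentials of Yukawa type. In a {\it bounded Coulombic family}, $N$ and each $C^m$ norm of $W,Z_j,B$ are bounded above. Moreover the numbers $z_j$, $\dist(a_j,\pa D)$, $|a_i-a_j|$ and the angles of the triangles $a_ia_ja_k$ have a positive lower bound.

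\sub{1.2}{Boundary data}
Suppose that a solution of energy $E$ starts at $q_0\in\pa D$ with velocity $k_0$, stays in $D\setminus A$ for $0<t<s$, and reaches $q\in\pa D$ at time $s$ with velocity $k$. The {\it boundary data at energy $E$} are the set of all such $(q_0,k_0,s,q,k)$. Colliding and trapped solutions contribute nothing.

\sub{1.3}{Scattering data}
If $V$ and $B$ vanish near $\pa D$, extend them by zero. Consider the solutions of energy $E$ which avoid $A$ and equal $v_\pm t+x_\pm$ for large $\pm t$. They define the {\it scattering map} $S_E:(v_-,x_-)\mapsto(v_+,x_+)$, together with its domain.

\sub{1.4}{Inverse scattering and boundary value problems}
We first address

\smallskip
\centerline{{\bf Problem 1:} recover $A$, $V$, $B$ from the boundary data at one energy.}

\begin{theorem}\label{t1}
For every bounded Coulombic family there is $E_0$ such that two fields of the family with the same boundary data at one energy $E>E_0$ are equal. In particular, they have the same centres and charges.
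\end{theorem}

We also address

\smallskip
\centerline{{\bf Problem 2:} recover $A$, $V$, $B$ from $S_E$ at one energy.}

\begin{theorem}\label{t2}
Let $E>E_0$. If two fields of the family in Theorem \ref{t1} vanish near $\pa D$ and have the same map $S_E$, then they are equal.
\end{theorem}

The next result assumes nothing about the type or the arrangement of the singularities.

\begin{theorem}\label{t3}
For every bounded family and every $\delta>0$ there is $E_\delta$ with the following property. Two fields of the family with the same boundary data at one energy $E>E_\delta$ agree at all points at distance at least $\delta$ from both singular sets.
\end{theorem}

\noindent{\bf Remark 1.1.} The threshold $E_0$ depends only on the a priori bounds, however close the two fields are. Raising the energy does not make \eqref{coul} a small perturbation: orbits that come within $O(1/E)$ of a centre are deflected through large angles.

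\smallskip
\noindent{\bf Remark 1.2.} The proofs use compactness, and give neither a value of $E_0$ nor a stability estimate. For repelling centres, and for three centres on a line, we obtain only Theorem \ref{t3}.

\sub{1.5}{Historical remarks}
For nonsingular potentials, Problem 1 was solved at large energy by Gerver and Nadirashvili [GN], and Problem 2 by Novikov [N]. Jollivet [J1] included magnetic fields, and later fields with a radial tail [J2]. Theorems \ref{t1} and \ref{t2} are the counterparts for \eqref{coul} of Theorems 7.1 and 7.2 of [J1]. These works rest on the fact that any two points are joined by exactly one orbit. So do their extensions to manifolds [DPSU], [AZ].

A second method, due to Uhlmann and Vasy [UV] and Stefanov, Uhlmann and Vasy [SUV], recovers a smooth medium layer by layer along a strictly convex foliation. See Zhou [Z] for magnetic fields and Nicoleau [Ni] for a recent application to potentials. In dimension two, Stefanov [S] recently proved rigidity of smooth nontrapping surfaces with strictly convex boundary.

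The fields \eqref{coul} lie outside both methods. Their direct scattering theory was developed by Klein and Knauf [KK] and Knauf [K]. By [K], the bounded orbits of the noncollinear $N$-centre problem, $N\ge3$, form a hyperbolic set of positive entropy at every large energy. A strictly convex foliation cannot cross such orbits. We know of no earlier uniqueness theorem at fixed energy in this setting.

We use the pseudo-linearization of [SU], the weight of [UV], and the scaling of Vasy [V]. The local uniqueness behind Proposition \ref{p2} is a version, for our data, of the local theorems in [SUV], [Z]. The hyperbolicity in Section 6 is that found in [K]; we prove the form needed here, with a magnetic field. The new steps are Propositions \ref{p1} and \ref{p3}. The first reaches the region between the centres. The second shows that multiple scattering cannot stop the layer-by-layer argument near a centre.

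\sub{1.6}{Structure of the paper}
Section 2 turns equality of data into integral identities. In Section 3 we state Propositions \ref{p1}--\ref{p3} and deduce the theorems. Propositions \ref{p1} and \ref{p2} are proved in Section 4. Proposition \ref{p3} is proved in Section 5, using a lemma proved in Section 6.

\section{Scattering data and boundary value data}

\noindent 2.1 {\it Conventions.}
In the setting of Theorem \ref{t2} the motion outside $D$ is free, so $S_E$ determines the boundary data. Hence Theorem \ref{t2} follows from Theorem \ref{t1}.

From now on we consider a {\it sequence} of pairs of fields $(V_1,B_1)$, $(V_2,B_2)$ from a bounded family. The two fields of each pair have singular sets $A_1,A_2$ and the same boundary data at an energy $E$, and $E\to\infty$. We omit the index of the sequence and pass to subsequences freely. The symbol $o(1)$ refers to this sequence, and constants $C,c>0$ do not depend on the index. We may assume that $A_1\cup A_2$ converges to a finite set $A_\infty\subset D$.

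Put $\ep=1/(2E)$ and rescale time. Then \eqref{newton} becomes
\begin{equation}\label{scaled}
\ddot x=F_i(x,\dot x):=-\ep\nabla V_i+\sqrt\ep\,\dot x\times B_i,\qquad |\dot x|^2=1-2\ep V_i .
\end{equation}
An {\it orbit} is a solution of \eqref{scaled} with $i=1$. Away from $A_\infty$, and for bounded velocities, $F_i\to0$ in $C^\infty$. Write
$$
f(x,v)=F_2(x,v)-F_1(x,v)=f_0(x)+v\times f_1(x).
$$
We also regard $f=(f_0,f_1)$ as a function of $x$ with values in $\R^6$.

\sub{2.2}{Integral identities}
Let $\gamma,\tilde\gamma$ solve $\ddot x=F_1$, $\ddot x=F_2$ on a compact interval containing $0$, with equal positions and velocities at both ends. Assume that both forces are smooth near the segments $[\gamma(t),\tilde\gamma(t)]$. The difference $U=\tilde\gamma-\gamma$ satisfies
$$
\ddot U=M_0U+M_1\dot U+f(\gamma,\dot\gamma),
$$
where $M_0,M_1$ are the averages of $\pa_xF_2,\pa_vF_2$ over the segment between the two states. Let the matrices $Y_0,Y_1$ solve $\ddot Y+\frac d{dt}(YM_1)-YM_0=0$ with
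\begin{equation}\label{init}
Y_0(0)=I,\quad\dot Y_0(0)=0,\qquad Y_1(0)=0,\quad\dot Y_1(0)=I .
\end{equation}
Integration by parts gives
\begin{equation}\label{ident}
\int Y_j(t)\,f(\gamma(t),\dot\gamma(t))\,dt=0,\qquad j=0,1 .
\end{equation}

\sub{2.3}{Continuation outside $D$}
Near $\pa D$ the function $|x|^2$ is strictly convex along orbits. Thus orbits which enter $D$ almost tangentially leave it after a short time. Their initial speeds show that $V_1=V_2$ on $\pa D$.

Moreover, $f$ vanishes to infinite order on $\pa D$. Otherwise $f=\rho^mg$, where $\rho$ is the distance to $\pa D$ and $g(q)\ne0$ for some $q\in\pa D$. A nonzero function $g_0+v\times g_1$ cannot vanish on a circle centred at $0$. So $g(q,v)\ne0$ for some tangent velocity $v$ of the given energy. On short orbits tending to $(q,v)$, the integral \eqref{ident} with $j=0$, divided by $\int\rho^m dt$, tends to $g(q,v)$. This is a contradiction.

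Extend $(V_1,B_1)$ smoothly to $\R^3$, with uniform bounds and support in a fixed ball; the divergence condition plays no role there. Extend $(V_2,B_2)$ by the same values. Then $f$ is smooth across $\pa D$, and an orbit which leaves $\bar D$ never returns. Let $K\subset\bar D$ be the closure of $\{x\notin A_1\cup A_2: f(x)\ne0\}$. Equality of the data and uniqueness for ordinary differential equations give the following property.

\smallskip
\noindent{\bf (P)} {\it Let an orbit $\gamma$ avoid $A_1$, leave $\bar D$ in both time directions, and avoid $K\cup A_2$ for $|t|\ge T_0$. Then there is a solution $\tilde\gamma$ of $\ddot x=F_2$ on $\R$ with $\tilde\gamma=\gamma$ for $|t|\ge T_0$.}

\section{Inverse boundary value problem}

\noindent 3.1 {\it Properties of the set $K$.}

\begin{proposition}\label{p1}
Every neighbourhood of $A_\infty$ contains $K$ for all but finitely many terms of the sequence.
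\end{proposition}

Call $x_0\in K\setminus A_1$ {\it freely exposed} if there is a smooth function $\varphi$ near $x_0$ such that $d\varphi(x_0)\ne0$, the restriction $\varphi|_K$ has a local maximum at $x_0$, and every orbit with $\gamma(0)=x_0$ and $d\varphi(\dot\gamma(0))=0$ has these two properties:
\begin{itemize}
\item[(i)] $(\varphi\circ\gamma)''(0)>0$;
\item[(ii)] $\gamma$ avoids $K\cup A_1$ for $t\ne0$, and leaves $\bar D$ in both time directions.
\end{itemize}

\begin{proposition}\label{p2}
For Coulombic fields, $K$ has no freely exposed point.
\end{proposition}

\begin{proposition}\label{p3}
Let the fields belong to a bounded Coulombic family. If $K\ne\emptyset$ for all terms of the sequence, then $K$ has a freely exposed point for some term.
\end{proposition}

\noindent 3.2 {\it Proof of Theorems \ref{t1} and \ref{t3}.}
Counterexamples to either theorem with $E\to\infty$ would form a sequence as in Section 2. By Proposition \ref{p1}, eventually $B_1=B_2$ and $\nabla V_1=\nabla V_2$ outside any given small balls around $A_\infty$. The complement of these balls is connected and $V_1=V_2$ outside $D$, so $V_1=V_2$ on that complement. This proves Theorem \ref{t3}.

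In the same way, $K=\emptyset$ implies that two Coulombic fields are equal. So counterexamples to Theorem \ref{t1} have $K\ne\emptyset$, which Propositions \ref{p2} and \ref{p3} exclude.\hfill$\Box$

\section{Proof of Propositions \ref{p1} and \ref{p2}}

\noindent 4.1 {\it Ray systems.}
Let $Q\subset\R^3$ be compact. A {\it ray system} over $Q$ consists of points $\gamma$, vectors $v$ and matrices $Y_0,Y_1$ depending smoothly on $(x,\theta,t)$. Here $x$ lies in a compact neighbourhood of $Q$, $\theta\in\S^2$, $|\theta_3|\le\delta_0$, and $|t|\le T$. We require:
\begin{itemize}
\item[(R1)] $\gamma=x+s\vartheta$ with smooth $s\in\R$, $\vartheta\in\S^2$. The quotient $s/t$ is positive, also at $t=0$, where $\vartheta=\theta$. For each $x$, the map $(t,\theta)\mapsto(s,\vartheta)$ is an embedding.
\item[(R2)] $Y_0,Y_1$ satisfy \eqref{init} and vanish near $|t|=T$.
\item[(R3)] The function $v(\omega)=v(x,(\omega,0),0)$ of $\omega\in\S^1$ is odd, and $v(\omega),v'(\omega)$ are linearly independent.
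\end{itemize}
The system is {\it convex} if $\ddot\gamma_3>0$. It {\it annihilates} a smooth $f$ if $\int Y_jf(\gamma,v)\,dt=0$ for all $x,\theta$ and $j=0,1$. Below, $\mathcal R$ is a set of ray systems with a common parameter domain, compact in the $C^\infty$ topology.

For $x^0\in Q$ and $h>0$ we use the variables
$$
x=x^0+(\sqrt h\,X',hX_3),\qquad t=\sqrt h\,u,\qquad
\theta=(\sqrt{1-h\lambda^2}\,\omega,\sqrt h\,\lambda),
$$
where $X'=(X_1,X_2)$, $\omega\in\S^1$, $|\lambda|<1$. Let $g(X)=f(x)$, and let $\Gamma(X,\omega,\lambda,u)$ be the point $\gamma$ in these variables.

\begin{lemma}\label{grad}
For each $R$ there are $h_0,C,M$ such that, if a system in $\mathcal R$ annihilates $f$ and $h\le h_0$, then
$$
\sup_{|X|\le R}|\nabla g|\le C\sup_{|X|\le R+1,\ \omega,\lambda,u}(1+|u|)^M\,|g(\Gamma)| .
$$
\end{lemma}

\begin{lemma}\label{maxp}
Let all systems in $\mathcal R$ be convex. Put $w=e^{-\tau/x_3}$ for $x_3>0$, and $w=0$ otherwise. For some $\tau$ depending only on $\mathcal R$, the following holds. Suppose that a system in $\mathcal R$ annihilates $f$, that $\mathcal U$ contains all its curves, and that $w|f|$ attains its supremum over $\mathcal U$ at a point of $Q$. Then $wf=0$ on $\mathcal U$.
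\end{lemma}

\noindent 4.2 {\it Proof of Lemma \ref{grad}.}
For $\chi\in C_0^\infty(\S^1\times(-1,1))$ and $j=0,1$ we have
\begin{equation}\label{normal}
\int\chi(\omega,\lambda)\,h^{-j/2}Y_j\,g(\Gamma,v)\,du\,d\lambda\,d\omega=0 .
\end{equation}
Split this integral by a cutoff $\zeta(u)$ of small support, equal to $1$ near $0$.

By (R1), $(\Gamma-X)/u$ is smooth in $(X,\omega,\lambda,u,\sqrt h)$ up to $h=0$. At $u=h=0$ it equals $n(\omega)(\omega,\lambda)$, with $n>0$. So $(u,\omega,\lambda)$ are polar coordinates around $X$. Hence the part of \eqref{normal} containing $\zeta$ is $\mathcal N_{j,\chi}g$, where $\mathcal N_{j,\chi}$ is a classical pseudodifferential operator of order $-1-j$ (cf.\ [FSU]). Its symbol depends continuously on $h\ge0$, on $x^0$ and on the system.

At $h=0$ the principal symbol is a nonzero constant times
$$
(g_0,g_1)\longmapsto\big\langle\delta^{(j)}(p),\ \chi\,(g_0+v(\omega)\times g_1)\big\rangle,
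\qquad p=n(\omega)\,\xi\cdot(\omega,\lambda).
$$
For $\xi\ne0$ we have $dp\ne0$ on $\{p=0\}$, and this curve contains a pair of points $(\pm\omega_0,0)$. If the expression vanishes for all $\chi$ and both $j$, then $g_0+v(\omega)\times g_1$ vanishes to second order on the curve. By (R3),
$$
g_0\pm v(\omega_0)\times g_1=0,\qquad v'(\omega_0)\times g_1=0,
$$
so $g_0=g_1=0$. By compactness, finitely many $\mathcal N_{j,\chi}$ form an overdetermined elliptic system, uniformly for small $h$. Thus, on balls centred at $0$,
\begin{equation}\label{ell}
\|g\|_{H^3(|X|<R)}\le C\sum\|\mathcal N_{j,\chi}g\|_{H^5(|X|<R+1/2)}+C\|g\|_{L^2(|X|<R+1)} .
\end{equation}

In the part containing $1-\zeta$, take $\tilde X=\Gamma$ as the variable of integration, separately for $u>0$ and $u<0$. By (R1), $t=sH$ and $\theta=\vartheta+sL$, where $H>0$ and $L$ are smooth in $(x,s,\vartheta)$. Put $\Xi=\tilde X-X$ and $S=\pm(|\Xi'|^2+h\Xi_3^2)^{1/2}$. Then
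$$
s=\sqrt h\,S,\qquad \vartheta=(\Xi',\sqrt h\,\Xi_3)/S,\qquad u=SH,\qquad\lambda=\Xi_3/S+SL_3 .
$$
Also $du\,d\lambda\,d\omega=JS^{-2}d\tilde X$, with $J>0$ smooth in $(x,s,\vartheta)$. The kernel is smooth, because of $\chi$ and (R2). On its support $|S|\ge c$ and $|\Xi_3|\le CS^2$. So its $X$-derivatives of order at most $5$ are bounded by a fixed power of $|u|$, uniformly in $h$.

The $C^5$ norm of this part is therefore bounded by the right-hand side in the lemma. By \eqref{normal} the same holds for $\mathcal N_{j,\chi}g$. Now use \eqref{ell} and $H^3\subset C^1$.\hfill$\Box$

\sub{4.3}{Proof of Lemma \ref{maxp}}
Otherwise there are counterexamples with $\tau\to\infty$. We may assume that the systems and the maximum points $x^0$ converge. Put $d=x^0_3>0$ and $h=d^2/\tau$, and normalize $f$ so that $|g(0)|=1$. Note that $h\to0$ and $h/d=d/\tau\to0$. Maximality gives
\begin{equation}\label{growth}
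|g(X)|\le\exp\Big(-\frac{X_3}{1+X_3d/\tau}\Big)
\end{equation}
at the points of $\mathcal U$ with $X_3>-\tau/d$.

On the curves, $\Gamma_3\le C/h\le C(\tau/d)^2$. Hence $|g(\Gamma)|\le\exp(-\Gamma_3/(1+C\sqrt{\Gamma_3}))$ when $\Gamma_3\ge0$. Convexity gives $\Gamma_3\ge X_3-C|u|+cu^2$. So for bounded $X$, $g(\Gamma)$ decreases faster than any power of $|u|$, uniformly along the sequence. By Lemma \ref{grad} a subsequence converges locally uniformly on $\R^3$. Its limit, again denoted by $g$, satisfies $|g(0)|=1$ and $|g|\le e^{-X_3}$.

Fix $\omega$ and take $\lambda=0$. The curves tend to $X+(nu\omega,bu^2)$ with $n,b>0$. The function $G(X)=e^{X_3}g(X,v(\omega))$ is bounded. By dominated convergence in the identity with $j=0$,
$$
\int e^{-bu^2}G\big(X+(nu\omega,bu^2)\big)\,du=0\qquad\text{for all }X .
$$
This is a convolution equation with multiplier
$$
\int\exp\big(-b(1-i\xi_3)u^2+inu\,\omega\cdot\xi'\big)\,du .
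$$
This Gaussian integral is smooth in $\xi$ and has no zeros, so $G=0$. Since $\omega$ is arbitrary, (R3) gives $g=0$, a contradiction.\hfill$\Box$

\sub{4.4}{Proof of Proposition \ref{p2}}
Let $x_0$ be freely exposed, with $\varphi(x_0)=0$. Near $x_0$ we have $f=0$ on $\{\varphi>0\}$. Since $|f|\to\infty$ at each point of $A_2\setminus A_1$, it follows that $x_0\notin A_2$, and also that $A_2\subset K\cup A_1$.

Take $\rho=\varphi-\eta|x-x_0|^2+c_0$ as third coordinate near $x_0$, with $\eta>0$ so small that (i) holds for $\rho$. Let $\gamma(x,\theta,t)$ be the orbit from $x$ whose initial direction in these coordinates is $\theta$, and let $v$ be its Euclidean velocity. Fix a small $T$.

By (ii) and compactness, the orbits with $x$ near $x_0$ and small $|\theta_3|$ avoid $K\cup A_1$ for $|t|\ge T/2$, and leave $\bar D$. So (P) applies. The solution $\tilde\gamma$ depends smoothly on $(x,\theta)$, since it has the state of $\gamma$ at time $-T$. Take $Y_j$ from 2.2, multiplied by a cutoff equal to $1$ on $[-T/2,T/2]$. We obtain a convex ray system which annihilates $f$.

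Near $x_0$, the support of $wf$ lies in $\{\varphi\le0\le\rho\}$, hence in $Q=\{|x-x_0|^2\le c_0/\eta\}$. For small $c_0>0$ our system is defined over $Q$. Lemma \ref{maxp} gives $f=0$ near $x_0$, contrary to $x_0\in K$.\hfill$\Box$

\sub{4.5}{Proof of Proposition \ref{p1}}
Choose orthonormal coordinates and $d>0$ such that distinct points of $A_\infty$ differ by at least $d$ in every coordinate. Let $O(r)$ be the complement of the open cubes of half-side $r$ centred at these points. Fix a small $r<d/10$. We claim that eventually $f=0$ on $O(3r)$. If not, pass to a subsequence and multiply $f$ by constants so that $\max_{O(3r)}|f|=1$. This preserves \eqref{ident}.

\smallskip
{\it Step 1: $|f|\le C$ on $O(2r)$.}
Let $l(x)=\pm(x-a)_i$, with $a\in A_\infty$. Put
$$
\rho=l-\tfrac74r+\eta|x|^2,\qquad Q=\bar D\cap\{\tfrac32r\le l\le3r\},\qquad T=4\operatorname{diam}D .
$$
Use $\rho$ as third coordinate and define $\gamma,v$ as in 4.4. Fix $\eta>0$, $\delta_0$ and the neighbourhood of $Q$ small enough. Then the curves eventually stay in the slab $\{r<l<5r\}$, and in a ball on which $\eta|x|^2\le r/4$. Let $\mathcal U$ be the closure of the intersection of this slab and this ball.

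The curves converge in $C^\infty$ to straight lines, and lie outside $\bar D$ for $|t|\ge T/2$. By (P) and 2.2 we obtain ray systems annihilating $f$. They converge to the system of straight lines, with $Y_j=t^jI$ times the cutoff. They are convex, since $\ddot\rho=2\eta+o(1)$. So Lemma \ref{maxp} applies with a fixed $\tau$.

The function $wf$ vanishes for $l\le3r/2$ and outside $\bar D$. Hence its maximum modulus on $\mathcal U$, if positive, is attained where $3r\le l\le5r$. That set lies in $O(3r)$, so $w|f|\le1$ on $\mathcal U$. Since $\rho\ge r/4$ for $l\ge2r$, we get $|f|\le e^{4\tau/r}$ on $\{2r\le l\le3r\}$. These slabs cover $O(2r)\setminus O(3r)$.

\smallskip
{\it Step 2: restriction to a plane.}
Let $x_*$ be a limit of points of $O(3r)$ at which $|f|=1$. There is a plane $\Pi\subset O(3r)$ through $x_*$. Indeed, if $x_*\notin O(d/2)$, a coordinate plane will do. Otherwise the normals of the unsuitable planes form a set of measure at most $Cr/d$, which is small.

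The orbits close to lines in $\Pi$ stay in $O(2r)$. As in Step 1 they form a convergent sequence of ray systems over $\Pi\cap\bar D$, now in Euclidean coordinates. Lemma \ref{grad} with a fixed $h$, together with Step 1, bounds $\nabla f$ on a fixed neighbourhood of $\Pi$. So a subsequence converges uniformly there. The limit $f^*$ is continuous and compactly supported on $\Pi$, and $|f^*(x_*)|=1$. For all lines $x+t\omega$ in $\Pi$,
$$
\int t^j\,(f_0^*+\omega\times f_1^*)(x+t\omega)\,dt=0,\qquad j=0,1 .
$$
Add the identities with $j=0$ for $\omega$ and $-\omega$. Injectivity of the planar Radon transform gives $f^*_0=0$ on $\Pi$. The planar Fourier transform $\Phi$ of $f_1^*$ then satisfies
$$
\omega\times\Phi(s\omega^\perp)=0,\qquad\omega\times(\omega\cdot\nabla)\Phi(s\omega^\perp)=0,\qquad s\in\R .
$$
Differentiate the first equation in $\omega$ and use the second. This gives $\omega^\perp\times\Phi(s\omega^\perp)=0$. So $\Phi=0$, contradicting $|f^*(x_*)|=1$.\hfill$\Box$

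\section{Proof of Proposition \ref{p3}}

\noindent 5.1 {\it Choice of a centre.}
We may assume that the centres $a_1,\dots,a_N$ of the first field and their charges converge, with $N$ constant. List the remaining points of $A_\infty$ as $a_j$, $j>N$, and put $z_j=0$ for them. By Proposition \ref{p1}, $K$ is a union of compact sets $K_j$ lying within $o(1)$ of $a_j$. If $K_j\neq\emptyset$, it has interior points, so $r_j=\max_{K_j}|x-a_j|>0$.

If $K_j\ne\emptyset$ for some $j>N$, choose that $j$. Otherwise choose $j$ with the largest $r_j$. Write $a,z,r$ for $a_j,z_j,r_j$. Along a subsequence, one of two cases occurs.
\begin{itemize}
\item[I.] $z=0$ or $r\ge c\ep$. Put $\ell=1$.
\item[II.] $z>0$ and $r=o(\ep)$. Put $\ell=\sqrt{r/\ep}$. In this case all of $K$ lies within distance $r$ of $A_1$.
\end{itemize}

Put $y=(x-a)/r$ and $\hat y=y/|y|$, and take $r(1+2\ep z/r)^{-1/2}$ as the unit of time. On $1/4\le|y|\le4$, equation \eqref{scaled} becomes
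\begin{equation}\label{kepler}
\ddot y=-\mu\frac y{|y|^3}+o(1),\qquad|\dot y|^2=1+2\mu\Big(\frac1{|y|}-1\Big)+o(1),
\end{equation}
where $\mu=\ep z/(r+2\ep z)$ and the errors tend to zero in $C^\infty$. Put $\kappa=1-\mu\in[1/2,1]$. An orbit tangent to the unit sphere has radial acceleration $\kappa+o(1)$ there.

\sub{5.2}{Blocked orbits}
Let an orbit have a pericentre at $a_j+r_pP$, where $|P|=1$, and let $\Omega\perp P$ be its unit direction there. Define $\beta\in(0,\pi/2]$ and $\Theta^\pm$ by
\begin{equation}\label{theta}
\cos\beta=\frac{\ep z_j}{\ep z_j+r_p},\qquad\Theta^\pm=\Omega\sin\beta\mp P\cos\beta .
\end{equation}
For a pure Coulomb centre, $\Theta^-$ and $\Theta^+$ are the incoming and outgoing directions.

At the chosen point $a$ write $r_p=r\varrho$, and consider the orbits with $1/2\le\varrho\le2$. For them,
\begin{equation}\label{beta}
c\ell\le\beta\le C\ell,\qquad|\pa_\varrho\beta|\le C\ell .
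\end{equation}
Such an orbit is {\it blocked in the future} if, after leaving the ball $|y|\le2$, it meets $K\cup A_1$ or never leaves $\bar D$. Blocking in the past is defined in the same way. For two orbits, $\Delta$ denotes the difference of corresponding quantities.

\begin{lemma}\label{blocked}
The orbits blocked in the future are covered by finitely many classes $\alpha$, with numbers $\eta_\alpha>0$, such that $\sum_\alpha\eta_\alpha=o(\ell)$ and any two orbits of the class $\alpha$ satisfy
\begin{equation}\label{class}
|\Delta\Theta^+|\le o(1)\big(|\Delta P|+\ell|\Delta\Omega|+|\Delta\varrho|\big)+\eta_\alpha ,
\end{equation}
uniformly in $\alpha$. The same holds for the past, with $\Theta^-$.
\end{lemma}

\noindent 5.3 {\it A family of support functions.}
Choose $\sigma$ with $\sum\eta_\alpha=o(\sigma)$ and $\sigma=o(\ell)$, where the sum includes both time directions. Take $y_0\in K_j$ with $|y_0|=1$. For $p$ in the cap $\{p\in\S^2:|p-y_0|\le\sigma\}$, let $y=y(p)$ be a maximum point on $K_j\setminus\{y=0\}$ of
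$$
\varphi_p(y)=|y|+\tfrac\kappa2\,p\cdot\hat y .
$$
It exists because $\varphi_p<\varphi_p(y_0)$ near $y=0$. From $\varphi_p(y)\ge\varphi_p(y_0)$ and $|y|\le1$ we get
$$
|\hat y-p|\le\sigma,\qquad1-\sigma^2\le|y|\le1 .
$$
The orbits tangent at $y(p)$ to the level set of $\varphi_p$ have directions $\omega\cos\psi+\hat y\sin\psi$. Here $\omega\perp\hat y$ is a unit vector, and
\begin{equation}\label{psi}
\tan\psi=\frac{\kappa}{2|y|}\,\omega\cdot(\hat y-p),\qquad\psi=O(\sigma).
\end{equation}

By \eqref{kepler}, each of these orbits stays in $|y|\le1$ for a time $O(\sigma)$. During that time $\varphi_p$ has second derivative $\kappa/2+o(1)>0$ along it. So (i) holds, and the orbit meets $K$ only at $y(p)$ while it crosses the ball $|y|\le2$. It remains to find $p$ such that none of the orbits $(p,\omega)$ is blocked.

Take two pairs $(p,\omega)$ and $(\tilde p,\tilde\omega)$. The two maximality inequalities give
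$$
\Delta p\cdot\Delta\hat y\ge0,\qquad\big|\Delta|y|\big|\le C\sigma|\Delta\hat y| .
$$
As in Minty's parametrization of monotone sets [M], put $q=(\hat y+p)/2$. Then
\begin{equation}\label{minty}
d:=|\Delta p|+|\Delta\hat y|\le C|\Delta q|,\qquad d\le C\sigma .
\end{equation}
Let $\mathcal E$ stand for any quantity of size $o(1)(d+\ell|\Delta\omega|)$. Since $\sigma=o(\ell)$, \eqref{psi} gives
$$
\Delta\psi=\tfrac\kappa2\,\omega\cdot(\Delta\hat y-\Delta p)+\mathcal E .
$$

By \eqref{kepler} and the implicit function theorem, $(\varrho,P,\Omega)$ is a function of $(|y|,\hat y,\omega,\psi)$ with uniformly bounded derivatives of each order. At $\psi=0$ it equals $(|y|,\hat y,\omega)$, and there $\pa_\psi\varrho=0$ and $\pa_\psi P=-\omega/\kappa+o(1)$. Thus $\Delta P=\Delta\hat y-\omega\Delta\psi/\kappa+\mathcal E$, and
\begin{equation}\label{diffs}
\begin{gathered}
\Delta\varrho=\mathcal E,\qquad\omega\cdot\Delta P=\omega\cdot\Delta q+\mathcal E,\\
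|\Delta P|+|\Delta\Omega-\Delta\omega|\le Cd+\mathcal E .
\end{gathered}
\end{equation}

\sub{5.4}{The measure of the blocked parameters}
Suppose that both orbits belong to one class $\alpha$. Write $\eta=\eta_\alpha$, and let $\Theta=\Theta^\pm$ be the corresponding direction. By \eqref{class} and \eqref{diffs}, $|\Delta\Theta|\le\eta+\mathcal E$. By \eqref{theta} and \eqref{beta},
$$
\ell|\Delta\Omega|\le C(|\Delta\Theta|+|\Delta P|+|\Delta\varrho|).
$$
Absorbing the term $o(\ell)|\Delta\omega|$, we obtain
\begin{equation}\label{omega}
\ell|\Delta\omega|\le C(d+\eta).
\end{equation}
In particular $\Delta\omega=o(1)$ and $\mathcal E=o(d+\eta)$.

The vector $b=\Theta^\pm\pm P=\Omega\sin\beta\pm(1-\cos\beta)P$ has length $2\sin(\beta/2)$, which depends only on $\varrho$. Also $|\Delta b|\le C(d+\eta)\le C\sigma$. Hence
$$
|b\cdot\Delta b|\le C\ell^2|\Delta\varrho|+|\Delta b|^2=o(\ell)(d+\eta).
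$$
Now $|b\cdot\Delta\Theta|\le C\ell|\Delta\Theta|$, $|P\cdot\Delta P|=|\Delta P|^2/2$, and $\Omega=\omega+O(\sigma)$. Dividing by $\sin\beta$ and using \eqref{diffs}, we find
\begin{equation}\label{thin}
|\omega\cdot\Delta q|\le C\eta+o(d).
\end{equation}

Fix one pair $(p_\alpha,\omega_\alpha)$ in the class, and put $e_\alpha=y_0\times\omega_\alpha$. By \eqref{omega}, every pair in the class has $\omega=\omega_\alpha+o(1)$. The frame $(y_0,\omega_\alpha,e_\alpha)$ is orthonormal up to $o(1)$, and $y_0\cdot\Delta q=O(\sigma d)$. So \eqref{minty} and \eqref{thin} yield
$$
|\Delta p|\le d\le C\big(|e_\alpha\cdot\Delta q|+\eta\big).
$$
The number $e_\alpha\cdot q$ ranges over an interval of length $C\sigma$. Therefore the parameters $p$ having a tangent orbit in the class $\alpha$ are covered by $C\sigma/\eta$ sets of diameter $C\eta$. Their outer measure is at most $C\sigma\eta_\alpha$.

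The sum over all classes is $o(\sigma^2)$, whereas the cap has area $\pi\sigma^2$. So for some $p$ no tangent orbit is blocked, and $y(p)$ is freely exposed.\hfill$\Box$

\section{Proof of Lemma \ref{blocked}}

Reversing time replaces $B_1$ by $-B_1$ and $\Theta^\pm$ by $-\Theta^\mp$. So we treat only the future.

\sub{6.1}{Passages}
Fix a small $\delta>0$. A {\it passage} at $a_j$ is a maximal arc of an orbit in the ball $|x-a_j|<\delta$. Outside these balls, orbits are straight up to $o(1)$. Outside the balls around the points other than $a_j$, \eqref{coul} and \eqref{scaled} give
$$
\frac{d^2}{dt^2}|x-a_j|^2=2+\frac{2\ep z_j}{|x-a_j|}+o(1)\ge1 .
$$
Thus a passage has one pericentre or ends in a collision. Consecutive passages take place at different points. With time counted from the pericentre, $|x-a_j|^2\ge r_p^2+t^2/2$. Integrating the force shows that, on the part of a passage where $|x-a_j|\ge d_0\ge\ep$, the velocity varies by at most
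\begin{equation}\label{defl}
C(\ep/d_0+\sqrt\ep).
\end{equation}
If $z_j=0$, it varies by $o(1)$ on the whole passage.

\sub{6.2}{Close passages}
Let $j\le N$. A passage is {\it close} if $r_p\le C_0\ep$, for a fixed $C_0$. We describe it by $\xi=(P,\Lambda)\in T\S^2$, where $\Lambda=\Omega\tan\beta$. Then $\Lambda$ is bounded, and
$$
\Theta^\pm=(\Lambda\mp P)/\sqrt{1+|\Lambda|^2}.
$$
The map $\xi\mapsto(\Theta^-,\Theta^+)$ is a diffeomorphism onto the complement of the diagonal in $\S^2\times\S^2$. So for two close passages at $a_j$,
\begin{equation}\label{bilip}
|\Delta\xi|\le C(|\Delta\Theta^-|+|\Delta\Theta^+|).
\end{equation}
Collisions are included, with $\Lambda=0$, as the next proof shows.

\begin{lemma}\label{exit}
Fix a large $R$, and let $n$ be a unit vector. A close passage with $\Theta^+\cdot n\ge7/8$ crosses the plane $(x-a_j)\cdot n=R\ep$ on its way out. Let $x$ be the crossing point and $e$ the unit direction there. Then $|e-\Theta^+|\le C/R^2+o(1)$, and two such passages satisfy
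$$
|\Delta x|\le CR\ep|\Delta\xi|,\qquad|\Delta e-\Delta\Theta^+|\le(C/R^2+o(1))|\Delta\xi|.
$$
The constant $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Put $y=(x-a_j)/\ep$. We use the Kustaanheimo--Stiefel map [KS], $y=\pi(u)=\bar uiu$, where $u$ is a quaternion. Orbits are magnetic geodesics of the metric $(1-2\ep V_1)|dy|^2$. They are the projections of the magnetic geodesics orthogonal to $iu$ for the pulled-back magnetic form and the metric
$$
4|u|^2(1-2\ep V_1)|du|^2=4\big(|u|^2+2z_j+o(1)\big)|du|^2 .
$$
By \eqref{coul} this metric is smooth and nondegenerate, also at $u=0$. The error term and the magnetic form tend to zero in $C^\infty$ on bounded sets.

Pericentres correspond to points $u$ with a unit direction $w$ such that $u\perp w$ and $u\perp iw$. At such a point,
$$
P=-\pi(w),\qquad\Lambda=\frac{\sqrt{2z_j+|u|^2}}{2z_j}\,d\pi_w(u).
$$
These formulas identify the set of such pairs $(u,w)$, modulo left multiplication by $e^{i\phi}$, with $T\S^2$. So a transversal crossing depends smoothly on $\xi$, also at $\Lambda=0$. It differs by $o(1)$ in $C^1$ from the crossing for the pure Kepler problem.

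The Kepler orbit is the hyperbola
$$
y(s)=z_j\sqrt{1+|\Lambda|^2}\,\Big(P+\tfrac12\big(s\Theta^+-s^{-1}\Theta^-\big)\Big),\qquad s>0,
$$
with tangent vector $\Theta^++s^{-2}\Theta^-$. On $y\cdot n=R$ the parameter $s$ is comparable to $R$, and $\log s$ has bounded derivatives in $\xi$. Hence $y=O(R)$ and $e=\Theta^++O(R^{-2})$ in $C^1$.
\end{proof}

As a consequence, any passage with $r_p=o(1)$ ends at $a_j+\delta\Theta^++o(1)$, with velocity $\Theta^++o(1)$. For close passages this follows from Lemma \ref{exit} and \eqref{defl}, since $R$ is arbitrary. If $r_p/\ep\to\infty$ or $z_j=0$, it follows from 6.1, since then $\Theta^+=\Omega+o(1)$. The beginning of a passage is described in the same way by $\Theta^-$.

\sub{6.3}{Case I}
An orbit with no further passage is not blocked. So for a blocked orbit, $\Theta^+$ lies within $C\delta+o(1)$ of the direction from $a$ to some other $a_j$. Since $\delta$ is arbitrary, it lies within $o(1)$ of such a direction. These finitely many directions define the classes, with $\eta_\alpha=o(1)$.

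\sub{6.4}{Flight between two centres}
In Case II we count only passages at $a_1,\dots,a_N$.

\begin{lemma}\label{flight}
Let two orbits have consecutive close passages at $a_i$ and $a_j$. Then
$$
|\Delta\Theta_i^+|+|\Delta\Theta_j^-|\le o(1)\,\mathcal D,\qquad\mathcal D=|\Delta\xi_i|+|\Delta\xi_j| .
$$
\end{lemma}

\begin{proof}
Put $L=|a_j-a_i|$, $n=(a_j-a_i)/L$ and $s=(x-a_i)\cdot n$. By 6.2, both $\Theta_i^+$ and $\Theta_j^-$ equal $n+o(1)$. For $R\ep\le s\le L-R\ep$ the orbits are graphs $X(s)\in n^\perp$ of small slope. They are close to the segment $[a_i,a_j]$, which stays away from the other centres.

By \eqref{scaled} they solve an equation $X''=G(s,X,X')$ with
$$
|\pa_XG|\le C(\ep/d^3+\sqrt\ep),\qquad|\pa_{X'}G|\le C(\ep/d^2+\sqrt\ep),\qquad d=\min(s,L-s).
$$
Let $U=\Delta X$ and $M=\max|U'|$. By Lemma \ref{exit} and its time reversal, $|U|\le CR\ep\mathcal D$ at both ends. So the mean of $U'$ is $O(R\ep\mathcal D)$, and $|U|\le CR\ep\mathcal D+Md$. Therefore
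$$
M\le CR\ep\mathcal D+\int|U''|\,ds\le(C/R+o(1))(\mathcal D+M).
$$
For large $R$ this gives $M\le(C/R+o(1))\mathcal D$. By Lemma \ref{exit} the same bound holds for $|\Delta\Theta^+_i|+|\Delta\Theta^-_j|$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

\noindent 6.5 {\it Case II.}
Number the passages of an orbit $0,1,2,\dots$, starting with the given one at $a$. Suppose that a passage at $a_j$ is preceded by one at $a_i$ and followed by one at $a_k$. Its initial and final directions are within $C\delta+o(1)$ of those of $a_j-a_i$ and $a_k-a_j$. These two directions differ by at least $c$, because either $k=i$ or the triangle $a_ia_ja_k$ is uniformly nondegenerate. If $\delta$ is small, \eqref{defl} shows that the passage at $a_j$ is close, for a suitable $C_0$.

Consider two orbits whose passages $0,\dots,m$ are close and take place at the same centres. Let $D_k=|\Delta\xi|$ at the $k$th passage. By \eqref{bilip} and Lemma \ref{flight}, there is a positive $\nu=o(1)$, independent of $m$, such that
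\begin{equation}\label{chain}
|\Delta\Theta^+_0|\le\nu(D_0+D_1),\qquad D_k\le\nu(D_{k-1}+D_{k+1})\quad(0<k<m).
\end{equation}

Choose $m_*\ge1$ with $2^{-m_*}\le\ell^2$. A blocked orbit is of one of two kinds.

\smallskip
{\it First kind: some passage $m$, with $1\le m\le m_*$, has $r_p\le r$.}
We form one class for each $m$ and each sequence of centres. At passage $m$ we have $\Lambda=O(\ell)$ and $P=\Theta^-+O(\ell)$. So Lemma \ref{flight} gives $D_m\le\nu D_{m-1}+C\ell$, after enlarging $\nu$ by a constant factor.

The numbers $b_k=(2\nu)^kD_0+2C\ell(2\nu)^{m-k}$ satisfy
$$
b_0\ge D_0,\qquad b_k\ge\nu(b_{k-1}+b_{k+1}),\qquad b_m\ge\nu b_{m-1}+C\ell .
$$
A positive maximum of $D_k-b_k$ would be at most $2\nu$ times itself. Hence $D_k\le b_k$, and \eqref{chain} gives
$$
|\Delta\Theta_0^+|\le2\nu D_0+C\ell(2\nu)^m .
$$

{\it Second kind: the orbit has a passage number $m_*+1$.}
Then passages $0,\dots,m_*$ are close, and we form one class for each sequence of their centres. Now $D_{m_*}\le C$, and the same comparison gives
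$$
|\Delta\Theta_0^+|\le2\nu D_0+C(2\nu)^{m_*} .
$$

By \eqref{beta}, $D_0\le C(|\Delta P|+\ell|\Delta\Omega|+\ell|\Delta\varrho|)$. So \eqref{class} holds in every class. There are at most $N^m$ sequences of $m$ centres, and therefore
$$
\sum_\alpha\eta_\alpha\le C\ell\sum_{m\ge1}(2N\nu)^m+C(2N\nu)^{m_*}\le C\nu\ell+C\ell^2=o(\ell).
$$
Lemma \ref{blocked} is proved.\hfill$\Box$

\begin{thebibliography}{DPSU}

\bibitem[AZ]{AZ} Y. M. Assylbekov, H. Zhou, Boundary and scattering rigidity problems in the presence of a magnetic field and a potential, {\it Inverse Probl. Imaging} {\bf 9}, 935--950 (2015).

\bibitem[DPSU]{DPSU} N. S. Dairbekov, G. P. Paternain, P. Stefanov, G. Uhlmann, The boundary rigidity problem in the presence of a magnetic field, {\it Adv. Math.} {\bf 216}, 535--609 (2007).

\bibitem[FSU]{FSU} B. Frigyik, P. Stefanov, G. Uhlmann, The X-ray transform for a generic family of curves and weights, {\it J. Geom. Anal.} {\bf 18}, 89--108 (2008).

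\bibitem[GN]{GN} M. L. Gerver, N. S. Nadirashvili, Inverse problem of mechanics at high energies, {\it Comput. Seismology} {\bf 15}, 118--125 (1983) (Russian).

\bibitem[J1]{J1} A. Jollivet, On inverse problems in electromagnetic field in classical mechanics at fixed energy, arXiv:math-ph/0701008.

\bibitem[J2]{J2} A. Jollivet, Inverse scattering at fixed energy for the multidimensional Newton equation in short range radial potentials, arXiv:1210.6552.

\bibitem[KK]{KK} M. Klein, A. Knauf, {\it Classical Planar Scattering by Coulombic Potentials}, Springer, 1992.

\bibitem[K]{K} A. Knauf, The $n$-centre problem of celestial mechanics for large energies, {\it J. Eur. Math. Soc.} {\bf 4}, 1--114 (2002).

\bibitem[KS]{KS} P. Kustaanheimo, E. Stiefel, Perturbation theory of Kepler motion based on spinor regularization, {\it J. Reine Angew. Math.} {\bf 218}, 204--219 (1965).

\bibitem[M]{M} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, {\it Duke Math. J.} {\bf 29}, 341--346 (1962).

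\bibitem[Ni]{Ni} F. Nicoleau, Inverse semiclassical scattering at fixed energy, arXiv:2609.02175.

\bibitem[N]{N} R. G. Novikov, Small angle scattering and X-ray transform in classical mechanics, {\it Ark. Mat.} {\bf 37}, 141--169 (1999).

\bibitem[S]{S} P. Stefanov, Local and global lens rigidity and tensor tomography on Riemannian surfaces, arXiv:2612.40316.

\bibitem[SU]{SU} P. Stefanov, G. Uhlmann, Rigidity for metrics with the same lengths of geodesics, {\it Math. Res. Lett.} {\bf 5}, 83--96 (1998).

\bibitem[SUV]{SUV} P. Stefanov, G. Uhlmann, A. Vasy, Boundary rigidity with partial data, {\it J. Amer. Math. Soc.} {\bf 29}, 299--332 (2016).

\bibitem[UV]{UV} G. Uhlmann, A. Vasy, The inverse problem for the local geodesic ray transform, {\it Invent. Math.} {\bf 205}, 83--120 (2016).

\bibitem[V]{V} A. Vasy, A semiclassical approach to geometric X-ray transforms in the presence of convexity, arXiv:2012.14307.

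\bibitem[Z]{Z} H. Zhou, Lens rigidity with partial data in the presence of a magnetic field, arXiv:1605.06257.

\end{thebibliography}
\end{document}
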